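\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\hr}{^{\mathrm H}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gam}{\mathcal{G}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy

\title{On the Gain of Optimal Detection Ordering\\ in Large V-BLAST Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loyka and Gagnon analyzed the optimally ordered zero forcing V-BLAST receiver on an $N \times M$ i.i.d.~Rayleigh fading channel. For fixed $M$ and vanishing outage probability, ordering multiplies the SNR of the first detection step by $M$. From approximations of this kind they also predicted that the error rate vanishes as $M$ grows. We determine the gain of the worst detection step as $M \to \infty$, for every $N \geq M$. For nearly square arrays it is $(1+o(1))\ln M$, and if $a = N-M+1$ is fixed, the outage probability at a threshold $1 \leq x \leq \ln M$ is $(e^x/M)^a M^{o(1)}$. If $N/M$ tends to a constant larger than one, the worst gain is $a + (1+o(1))\sqrt{a \ln M}$, whereas the first step has gain $a + (1+o(1))\sqrt{2a \ln M}$. The first step is then no longer the bottleneck.
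\end{abstract}

\section{Introduction}

The V-BLAST receiver~\cite{WFGV} separates the $M$ data streams of a multiple antenna link by detecting one stream at a time and cancelling it from the received signal. Each step picks the remaining stream with the largest post-processing signal to noise ratio (SNR), and this rule maximizes the SNR of the worst step over all $M!$ orders. With a fixed order the steps have independent gamma distributed gains. Ordering destroys this structure, and the question of how much it gains has been studied since the receiver was introduced.

For $M = 2$ the question was answered in~\cite{LG04}. For general $M$, ordering does not improve the diversity order~\cite{JZL,ZDH}, but it gives an $M$-fold SNR gain at the first step~\cite{LG08,JVL}. Both results hold $M$ fixed and let the SNR tend to infinity, in which case the first step dominates the outage probability. Exact distributions are known for a different, suboptimal ordering rule~\cite{OT}. In~\cite{LG08}, Loyka and Gagnon concluded from their approximations that the block error rate tends to zero as $M \to \infty$, and described this as an autocoding effect. To our knowledge it has remained open at which thresholds the outage probability vanishes, how fast it does so, and whether the first step still dominates. We answer these questions for the zero forcing (ZF) receiver. At any fixed outage level the $M$-fold gain shrinks to a logarithmic one. Moreover, once the number of excess receive antennas grows like a power of $M$, the receiver stalls at a later step than the first.

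Section~\ref{sec:problem} gives the model and expresses outage in terms of sets of streams that block each other. Our results, Theorems~\ref{th:threshold} and~\ref{th:outage}, are stated and proved in Section~\ref{sec:proof}.

\section{Problem Statement} \label{sec:problem}

\subsection{System Model}

Let $\bH = [\bh_1 \; \cdots \; \bh_M] \in \mathbb{C}^{N \times M}$, $N \geq M$, have i.i.d.~$\CN(0,1)$ entries and be known to the receiver. A block of symbols is received as
\[
\mathbf{y} = \sqrt{\rho/M}\, \bH \mathbf{s} + \mathbf{n},
\]
where the rows of $\mathbf{s}$ are independently coded streams of unit power and equal rate, and $\mathbf{n}$ is white Gaussian noise of unit variance. Throughout,
\[
a \triangleq N-M+1, \qquad b \triangleq a-1, \qquad L \triangleq \ln M, \qquad [M] \triangleq \{1,\ldots,M\},
\]
and $\Gam(k)$ is the gamma distribution with shape $k$ and unit scale.

Suppose that $S \subseteq [M]$ is the set of streams not yet cancelled. The ZF SNR of stream $i \in S$ is $(\rho/M)\gamma_i(S)$, where the \emph{gain} $\gamma_i(S)$ is the squared distance from $\bh_i$ to the span of $\{\bh_j : j \in S, j \neq i\}$. Gains can only increase when streams are cancelled. Conditioning on the columns other than $\bh_i$ shows that
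\begin{equation} \label{eq:gamma}
\gamma_i([M]) \sim \Gam(a), \qquad \gamma_i(S) - \gamma_i(S') \sim \Gam(|S'|-|S|) \quad \text{for } i \in S \subsetneq S'.
\end{equation}
The gains are functions of $\bV \triangleq (\bH\hr\bH)^{-1}$. If $A = [M] \setminus S$ is the set of cancelled streams, block inversion gives
\begin{equation} \label{eq:schur}
1/\gamma_i(S) = \bV_{ii} - \bV_{iA} \bV_{AA}^{-1} \bV_{Ai}.
\end{equation}

Under optimal ordering, the gains of the first step and of the worst step are
\[
\Gamma_1 \triangleq \max_i \gamma_i([M]), \qquad
\Gamma \triangleq \max_{\pi} \min_{j} \gamma_{\pi(j)}\bigl(\{\pi(j),\ldots,\pi(M)\}\bigr),
\]
where $\pi$ ranges over all permutations. At a rate of $R$ nats per stream, the link is in \emph{outage} if $\Gamma \leq x$ with $x = M(e^R-1)/\rho$.

In any order, the first member $i$ of a set $S$ to be detected has gain at most $\gamma_i(S)$. The V-BLAST rule attains $\max_{i \in S}\gamma_i(S)$ whenever $S$ remains. Hence, as in~\cite{WFGV},
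\begin{equation} \label{eq:minmax}
\Gamma = \min_{\emptyset \neq S \subseteq [M]} \; \max_{i \in S} \gamma_i(S).
\end{equation}
Call a nonempty set $S$ \emph{blocking} if $\gamma_i(S) \leq x$ for all $i \in S$. Outage occurs exactly when a blocking set exists.

\subsection{Problem Statement}

For fixed $M$ and $N$ it is known~\cite{LG08,JVL} that $\Prob(\Gamma_1 \leq x) \sim (x/M)^a/a!$ as $x \to 0$. Taken at face value, this suggests that a large square system supports thresholds of order $M$. We seek the true size of $\Gamma$ as $M \to \infty$, and the rate at which $\Prob(\Gamma \leq x)$ vanishes below that level.

The answer is expressed through the rate function of the gamma distribution,
\[
I_c(x) \triangleq x - c - c\ln(x/c), \qquad x \geq c,
\]
with $I_0(x) = x$. For $t \geq 0$, let $x_a(t) \geq a$ solve $I_a(x) = t$. The function $x_a$ is increasing and concave, and
\begin{equation} \label{eq:xa}
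\max\{\sqrt{2at},\, t\} \leq x_a(t) - a \leq \sqrt{2at} + t.
\end{equation}
By Chernoff's bound, a $\Gam(a)$ variable exceeds $x_a(t)$ with probability at most $e^{-t}$.

\section{Proof of the Main Results} \label{sec:proof}

We write w.h.p.\ for ``with probability tending to one as $M \to \infty$'', and $o_{\Prob}(r)$ for a random variable whose ratio to $r$ tends to zero in probability. The symbol $\preceq$ is the positive semidefinite order and $\|\cdot\|$ is the spectral norm. The variables $E_1, E_2, \ldots$ are independent unit exponentials.

Two results from the literature are used. The first is Gr\"unbaum's inequality~\cite[Lemma~5.4]{LV}: a real random variable $T$ with a log-concave density satisfies $\Prob(T \leq \E T) \geq 1/e$. The second~\cite[Lemma~2.10]{TV} concerns the Gram matrix $\bW$ of an $(n+b) \times n$ matrix with i.i.d.~$\CN(0,1)$ entries. For $b \geq 2$,
\begin{equation} \label{eq:wishart}
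\E \tr \bW^{-1} = \frac{n}{b}, \qquad
\E \tr \bW^{-2} = \frac{n(n+b)}{b^3-b}, \qquad
\E (\tr \bW^{-1})^2 = \frac{n(nb+1)}{b^3-b}.
\end{equation}

\begin{theorem} \label{th:threshold}
Let $M \to \infty$, with $N = N(M) \geq M$ arbitrary. Put $\ell = \max\{0, \ln(M/\sqrt{a})\}$ and $r = \sqrt{aL} + L$. Then
\begin{equation} \label{eq:main}
\Gamma = \min\bigl\{ x_a(\ell),\; N - \sqrt{2NL} \bigr\} + o_{\Prob}(r).
\end{equation}
If $N \leq M^{2-\epsilon}$ for a fixed $\epsilon > 0$, then the minimum is $x_a(\ell)$ for large $M$, and $\Gamma_1 = x_a(L) + o_{\Prob}(r)$.
\end{theorem}

\begin{theorem} \label{th:outage}
Fix $a \geq 1$. As $M \to \infty$, uniformly over $1 \leq x \leq \ln M$,
\[
\Prob(\Gamma \leq x) = (e^x/M)^a \, M^{o(1)}.
\]
\end{theorem}

\vspace{2mm}
By~\eqref{eq:xa}, Theorem~\ref{th:threshold} gives $\Gamma/\ln M \to 1$ in probability if $a = o(\ln M)$. If $a/\ln M \to \infty$ and $N \leq M^{2-\epsilon}$, it gives
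\[
\Gamma - a \sim \sqrt{a \ln(M^2/a)}, \qquad \Gamma_1 - a \sim \sqrt{2a\ln M}
\]
in probability. For $N = M$ and fixed $\rho$, the largest sum rate supported by the receiver is asymptotic to $\rho \ln M$ nats. By Theorem~\ref{th:outage}, at a fraction $\theta \in (0,1)$ of this rate the outage probability is $M^{-(1-\theta)+o(1)}$.

The term $\sqrt{a}$ in $\ell$ has a simple meaning. One cancellation raises the other gains by about one, while their spread is $\sqrt{a}$. Roughly $\sqrt{a}$ streams must therefore be decodable at the outset for the process to sustain itself. A similar critical seed size occurs in bootstrap percolation~\cite{JLTV}. The main difficulty is that the cancelled streams are selected by the channel. We first remove this dependence by making the streams conditionally independent. We then bound the chance that one stream is decodable, and finally show that enough decodable streams unlock all the others.

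\subsection{Conditionally Independent Streams}

For $n \geq N$, let $\bW$ be as in~\eqref{eq:wishart}, now with any $b \geq 0$, and put $\bD = (n\bW)^{-1}$. Let $\bG = [\bg_1 \; \cdots \; \bg_M]$ be an independent $n \times M$ matrix with i.i.d.~$\CN(0,1)$ entries. Then
\begin{equation} \label{eq:limit}
\bG\hr \bD \bG \to \bV \quad \text{in distribution as } n \to \infty.
\end{equation}
This is a finite form of the ergodic decomposition of inverse Wishart matrices~\cite{OV,As}, and it can be seen directly. With $\bU = \bG(\bG\hr\bG)^{-1/2}$,
\[
\bG\hr\bD\bG = (\bG\hr\bG/n)^{1/2} \, \bU\hr \bW^{-1} \bU \, (\bG\hr\bG/n)^{1/2}.
\]
By unitary invariance, $\bU\hr\bW^{-1}\bU$ has the law of the leading $M \times M$ block of $\bW^{-1}$. That block is the inverse Gram matrix of $M$ Gaussian columns projected onto an independent subspace of dimension $(n+b)-(n-M) = N$, so it has the law of $\bV$. Since $\bG\hr\bG/n \to \bI$, \eqref{eq:limit} follows.

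We call $\bG\hr\bD\bG$ the \emph{auxiliary model}, and define its gains by~\eqref{eq:schur}. The variables $\Gamma$ and $\Gamma_1$ are continuous functions of $\bV$ and have no atoms. Hence any bound on their distribution functions that holds in the auxiliary model, uniformly in $n \geq N$, also holds for the channel. All our estimates in the auxiliary model are uniform in this sense.

In the auxiliary model, \eqref{eq:schur} reads $1/\gamma_i(S) = \bg_i\hr \bB \bg_i$, where the \emph{state} $\bB \preceq \bD$ depends only on $\bD$ and the cancelled vectors. Initially $\bB = \bD$, and cancelling a stream with vector $\bg$ replaces $\bB$ by
\begin{equation} \label{eq:update}
\bB - \frac{\bB\bg\bg\hr\bB}{\bg\hr\bB\bg}.
\end{equation}
Let $d_1, \ldots, d_n$ be the eigenvalues of $\bD$, and define
\[
p(x) \triangleq \Prob\bigl(\bg_1\hr\bD\bg_1 \leq 1/x \bigm| \bD\bigr), \qquad
\Delta(s) \triangleq \det(\bI + s\bD), \qquad
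K(x) \triangleq \sup_{s \geq 0}\, \bigl[\ln\Delta(s) - s/x\bigr].
\]

\subsection{The Probability That a Stream Is Decodable}

The first lemma is a form of Cram\'er's tilting argument.

\begin{lemma} \label{lem:tilt}
For $x > 0$, $\;p(x) \geq \frac19 \exp\bigl(-K(x) - 3\sqrt{K(x)}\bigr)$.
\end{lemma}

\noindent\emph{Proof:} Given $\bD$, the variable $\bg_1\hr\bD\bg_1$ has the law of $T = \sum_l d_l E_l$, which is log-concave. Put $u = 1/x$ and $K = K(x) \geq 0$. If $\E T \leq u$, Gr\"unbaum's inequality suffices.

Otherwise choose $s > 0$ with $\sum_l d_l/(1+sd_l) = u$. This $s$ attains the supremum defining $K$. Under the tilted law $\Delta(s)e^{-sT}d\Prob$, the variable $T$ is distributed as $\sum_l d_lE_l/(1+sd_l)$ and has mean $u$. With $y_l = sd_l/(1+sd_l)$, its variance $\sigma^2$ satisfies
\[
s^2\sigma^2 = \sum_l y_l^2 \leq 2\sum_l \bigl[-\ln(1-y_l) - y_l\bigr] = 2K.
\]
By the inequalities of Gr\"unbaum and Chebyshev, the interval $[u-2\sigma, u]$ has tilted probability at least $1/e - 1/4 > 1/9$. Undoing the tilt gives $p(x) \geq \frac19 e^{s(u-2\sigma)}/\Delta(s) \geq \frac19 e^{-K-2\sqrt{2K}}$. \hfill $\blacksquare$

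\vspace{2mm}
The next lemma bounds the moments of $\Delta(s)$ up to the order $a$ at which they become infinite. Its proof is an integration by parts in the eigenvalues, a technique known as the loop equation~\cite{Jo}.

\begin{lemma} \label{lem:moments}
Let $0 < q < a$, $c = b-q$ and $\psi(s) = q^{-1}\ln \E\, \Delta(s)^q$.
\begin{itemize}
\item[(i)] If $c \geq 0$, then $\psi(s) \leq 2\sqrt{s}$, and $\psi(s) \leq I_c(w) + s/w$ for every $w > c$.
\item[(ii)] If $c < 0$, then $\psi(s) \leq 2\sqrt{s} + \ln(1+s) + 2/\sqrt{a-q}$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof:} Fix $s > 0$, and let $\lambda_1, \ldots, \lambda_n$ be the unordered eigenvalues of $\bW$. Put $\sigma = s/n$, $y_l = \sigma/(\lambda_l+\sigma)$ and $Y = \sum_l y_l$. Tilting the Wishart eigenvalue density by $\Delta(s)^q$ gives the density
\[
f \propto \prod_l \lambda_l^{b-q}(\lambda_l+\sigma)^q e^{-\lambda_l} \prod_{l<k}(\lambda_l-\lambda_k)^2,
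\]
which is integrable since $b-q > -1$. If $\E_q$ denotes expectation under $f$, then $s\psi'(s) = \E_q Y$.

Let $v_l = \lambda_l/(\lambda_l+\sigma) = 1-y_l$. Using $(v_l-v_k)/(\lambda_l-\lambda_k) = y_ly_k/\sigma$, we find
\begin{align*}
\frac{\sigma}{f}\sum_l \frac{\partial (v_l f)}{\partial\lambda_l}
&= \sum_l y_l^2 + (b-q)Y + q\sum_l y_l(1-y_l) - \sigma\sum_l v_l + \sum_{l \neq k} y_ly_k \\
&= Y^2 + bY - q\sum_l y_l^2 - \sigma\sum_l v_l.
\end{align*}
The product $v_lf$ vanishes at $\lambda_l = 0$ and at infinity, so the left side has mean zero under $f$. Since $\sigma\sum_l v_l \leq s$,
\begin{equation} \label{eq:loop}
\E_q\Bigl[Y^2 + bY - q\sum_l y_l^2\Bigr] \leq s.
\end{equation}
As $\sum_l y_l^2 \leq Y$, Jensen's inequality gives $(\E_qY)^2 + c\,\E_qY \leq s$.

If $c \geq 0$, write $s = z(z-c)$ with $z > c$. Then $\E_qY \leq z-c$, that is, $\psi'(s) \leq 1/z \leq s^{-1/2}$. Since $\psi(0) = 0$, this proves the first bound in (i). It also gives
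\[
\psi(s) - s/w \leq \int_c^w \Bigl(\frac1z - \frac1w\Bigr)(2z-c)\,dz = I_c(w).
\]

If $-1 < c < 0$, then $\E_qY \leq \sqrt{s}+1$. We also have $\sum_l y_l^2 \leq \min\{Y, Y^2\}$, so $q\sum_l y_l^2 \leq bY + (q-b)Y^2$. Thus~\eqref{eq:loop} gives $(a-q)\E_qY^2 \leq s$, and $\E_qY \leq \sqrt{s/(a-q)}$. Integrating $\psi'$, with the last bound on $(0,1]$ and the previous one on $(1,\infty)$, proves (ii). \hfill $\blacksquare$

\vspace{2mm}
Since $\Delta$ is increasing,
\[
e^{qK(x)} \leq \frac{q}{x}\int_0^\infty \Delta(s)^q e^{-qs/x}\,ds.
\]
Take expectations and apply Lemma~\ref{lem:moments} with $w = x+1$. In case (i), use $I_c(x+1) \leq I_c(x)+1$. In case (ii), use $2\sqrt{s} \leq w + s/w$. This yields
\begin{align}
\E\, e^{qK(x)} &\leq (x+1)\, e^{q(I_{b-q}(x)+1)}, && 0 < q \leq b, \quad x \geq a, \label{eq:K1} \\
\E\, e^{qK(x)} &\leq C\, x^{2q+1} e^{qx}, && b < q < a, \quad x \geq 1, \label{eq:K2}
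\end{align}
where $C$ depends only on $a$ and $q$.

\subsection{From a Few Decodable Streams to All}

Fix $\bD$ and thresholds $1 \leq x < x'$, and put $\eta = 1/x - 1/x'$ and $p = p(x')$. Split $[M]$ into two halves, each with at least $\lfloor M/2 \rfloor$ streams. \emph{Scan} one half in a fixed order, cancelling a stream if its current gain exceeds $x$ and skipping it otherwise. Each vector is independent of the state that it meets, and the final state is independent of the vectors in the other half.

Say that the scan \emph{succeeds} if, at its end, every stream of the other half has gain above $x$. Let $S$ be a blocking set. No member of $S$ is ever cancelled, because the first one to be cancelled would have gain at most $x$. A successful scan therefore shows that $S$ misses the other half. The same experiment can be run with the halves exchanged, and if both scans succeed then there is no blocking set. So it suffices to bound the probability that one scan fails.

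We measure the progress of a scan by $\Phi(\bB) \triangleq \ln\det(\bI+\bB)$, which never increases.

\begin{lemma} \label{lem:drift}
If the current state $\bB$ has eigenvalues $\beta_l$, the expected decrease of $\Phi$ in the next step of the scan is at least
\[
\frac{xp}{8}\sum_l \min\{\beta_l,\eta\}^2.
\]
\end{lemma}

\noindent\emph{Proof:} Let $E_l$ be the squared moduli of the coordinates of the next vector $\bg$ in an eigenbasis of $\bB$. The stream is cancelled on the event $\mathcal{C} = \{\sum_l \beta_lE_l < 1/x\}$. On $\mathcal{C}$, by~\eqref{eq:update}, $\Phi$ decreases by
\[
-\ln\Bigl(1 - \frac{\bg\hr\bB^2(\bI+\bB)^{-1}\bg}{\bg\hr\bB\bg}\Bigr) \geq x\sum_l \frac{\beta_l^2}{1+\beta_l}E_l.
\]
Fix $l$ with $\beta_l > 0$ and let $p_l = \Prob(\sum_{k \neq l}\beta_kE_k \leq 1/x')$. Since $\bB \preceq \bD$ and $x' \geq 1$,
\[
p \leq p_l\,\Prob(\beta_lE_l \leq 1/x') \leq p_l\min\{1, 1/\beta_l\} \leq 2p_l/(1+\beta_l).
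\]
The event defining $p_l$, together with $\beta_lE_l < \eta$, implies $\mathcal{C}$. Also $\E[E_l;\, E_l < t] \geq \frac14\min\{t,1\}^2$. Hence
\[
\E[E_l;\,\mathcal{C}] \geq \tfrac18\, p\,(1+\beta_l)\min\{1,\eta/\beta_l\}^2.
\]
Summing over $l$ proves the lemma. \hfill $\blacksquare$

\vspace{2mm}
We use the lemma through optional stopping. Suppose that the expected decrease is at least $\mu$ in each step before a stopping time $\tau$, and that the total decrease up to time $\tau$ is at most $\phi$. Then
\begin{equation} \label{eq:stop}
\Prob(\tau > m) \leq \phi/(\mu m).
\end{equation}
The next two lemmas treat small and large thresholds. Their conclusions concern the auxiliary model.

\begin{lemma} \label{lem:small}
Fix $\delta \in (0,1)$ and put $\kappa = \delta/12$. Suppose that $2 \leq x+1 \leq x' \leq M^\kappa$ and
\begin{equation} \label{eq:env1}
p \geq M^{\delta-1}, \qquad \ln\Delta(M^{4\kappa}) \leq 3M^{2\kappa}.
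\end{equation}
Then $\Prob(\Gamma \leq x \mid \bD) \leq \exp(-M^{\kappa/2})$ for all $M$ larger than a constant depending on $\delta$.
\end{lemma}

\noindent\emph{Proof:} Put $\zeta = M^{-4\kappa}$, and note that $\eta \geq M^{-2\kappa} \geq \zeta$. As long as $\|\bB\| > \zeta$, Lemma~\ref{lem:drift} gives an expected decrease of at least $p\zeta^2/8 \geq M^{4\kappa-1}/8$. Every state satisfies $0 \leq \Phi(\bB) \leq \ln\Delta(1/\zeta) \leq 3M^{2\kappa}$. By~\eqref{eq:stop}, starting from any state, a block of $\lceil 48M^{1-2\kappa}\rceil$ steps reaches $\|\bB\| \leq \zeta$ with probability at least $1/2$. The scan contains at least $M^\kappa$ such blocks. Its final state thus satisfies $\|\bB\| \leq \zeta$, except with probability $2^{-M^\kappa}$.

For such a state, the bound $z \leq 2\ln(1+z)$ on $[0,1]$ gives
\[
\tr\bB \leq 2\zeta\ln\det(\bI+\bB/\zeta) \leq 2\zeta\ln\Delta(1/\zeta) \leq 6M^{-2\kappa}.
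\]
For an independent vector $\bg$, convexity gives $\E\exp(\bg\hr\bB\bg/(2\tr\bB)) \leq \E e^{E_1/2} = 2$. Hence $\Prob(\bg\hr\bB\bg \geq 1/x) \leq 2\exp(-M^\kappa/12)$. A union bound over the streams of the other half, and over the two scans, completes the proof. \hfill $\blacksquare$

\begin{lemma} \label{lem:large}
Fix $\delta, \epsilon > 0$. Suppose that $a \geq M^\epsilon$, that $a \leq x$ and $x' = x+\sqrt{a} \leq a+2\sqrt{aL}$, and that
\begin{equation} \label{eq:env2}
p \geq \sqrt{a}\,M^{\delta-1}, \qquad
\tr\bD \leq a^{-1}+a^{-3/2}, \qquad
\tr\bD^2 \leq La^{-3}, \qquad
\ln\Delta(64a^2) \leq 17a.
\end{equation}
Then $\Prob(\Gamma \leq x \mid \bD) \to 0$ as $M \to \infty$, uniformly under these conditions.
\end{lemma}

\noindent\emph{Proof:} Let $M$ be large, and put
\[
\nu = \sqrt{L}\,a^{-3/2}, \qquad \vartheta = a^{-1} - L^2a^{-3/2} \geq \frac{1}{2a}.
\]
Every state satisfies $\tr\bB^2 \leq \nu^2$, and so $\|\bB\| \leq \nu$. Since $\eta \geq a^{-3/2}/2$, each eigenvalue satisfies $\min\{\beta_l,\eta\} \geq \beta_l/(2\sqrt{L})$. Let $\tau$ be the first time at which $\tr\bB \leq \vartheta$.

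Before time $\tau$, with $s = 64a^2$,
\[
32a \leq s\tr\bB \leq \ln\det(\bI+s\bB) + \tfrac12 s^2\tr\bB^2 \leq 17a + \tfrac12 s^2\tr\bB^2.
\]
Thus $\tr\bB^2 \geq a^{-3}/140$. By Lemma~\ref{lem:drift}, the expected decrease of $\Phi$ is at least $p/(4480La^2)$.

One step lowers the trace by at most $\|\bB\| \leq \nu$, and $\tr\bB - \nu^2 \leq \Phi(\bB) \leq \tr\bB$. The total decrease of $\Phi$ up to time $\tau$ is therefore at most
\[
a^{-1} + a^{-3/2} - (\vartheta - \nu - \nu^2) \leq 2L^2a^{-3/2}.
\]
By~\eqref{eq:stop}, the scan ends with $\tr\bB > \vartheta$ with probability $O(L^3\sqrt{a}/(pM)) = O(L^3M^{-\delta})$.

Suppose finally that $\tr\bB \leq \vartheta$, and let $\bg$ be an independent vector. Since $-\ln(1-z) \leq z+z^2$ on $[0,1/2]$,
\[
\E\exp\Bigl(\frac{\bg\hr\bB\bg}{2\nu}\Bigr) \leq \exp\Bigl(\frac{\vartheta}{2\nu} + \frac14\Bigr).
\]
Moreover $1/x \geq a^{-1} - (x-a)/a^2 \geq a^{-1} - 2\nu$, so $(1/x-\vartheta)/(2\nu) \geq L^{3/2}/2 - 1$. Markov's inequality gives $\Prob(\bg\hr\bB\bg \geq 1/x) = O(e^{-L^{3/2}/2}) = o(1/M)$. A union bound finishes the proof as before. \hfill $\blacksquare$

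\subsection{Proof of Theorem~\ref{th:outage}}

\emph{Upper bound.} Fix $\delta \in (0,1/2)$ and $q \in (b,a)$, and take $x' = x+1$ in the auxiliary model. If $K(x') \leq (1-2\delta)L$, Lemma~\ref{lem:tilt} gives $p \geq M^{\delta-1}$ for large $M$. By~\eqref{eq:K2} and Markov's inequality,
\[
\Prob\bigl(K(x') > (1-2\delta)L\bigr) = O\bigl(L^{2q+1}e^{qx}M^{-q(1-2\delta)}\bigr).
\]
By Lemma~\ref{lem:moments}(ii) and Markov's inequality, the second condition in~\eqref{eq:env1} fails with probability smaller than any power of $M^{-1}$. Since $e^x/M \geq 1/M$, Lemma~\ref{lem:small} yields
\[
\Prob(\Gamma \leq x) \leq (e^x/M)^a \, M^{(a-q)+2a\delta+o(1)}.
\]
Now let $q \uparrow a$ and $\delta \downarrow 0$.

\emph{Lower bound.} Here we work with the channel itself. Write $\bH = [\bH' \; \bh_M]$, and put $\bV' = (\bH'^{\,\mathrm H}\bH')^{-1}$, $\mathbf{c} = \bV'\bH'^{\,\mathrm H}\bh_M$ and $\xi = \gamma_M([M])$. Given $\bH'$, the variables $\mathbf{c} \sim \CN(0,\bV')$ and $\xi \sim \Gam(a)$ are independent. For $i < M$, block inversion gives
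\[
\frac{1}{\gamma_i([M])} = \frac{1}{\gamma_i'} + \frac{|c_i|^2}{\xi}, \qquad \gamma_i' \triangleq 1/\bV'_{ii} \sim \Gam(a+1).
\]
Thus $\gamma_i([M]) > x$ requires both $\gamma_i' > x$ and $|c_i|^2 < \xi/x$. Given $\bH'$ and $\xi$, the second event has probability at most $\xi\gamma_i'/x$. For $x \geq 1$ it follows that
\[
\Prob\bigl(\gamma_i([M]) > x \bigm| \xi\bigr) \leq \frac{\xi}{x}\,\E[\gamma_i';\, \gamma_i' > x] \leq C_a\,\xi\, x^a e^{-x},
\]
where $C_a$ depends only on $a$. Put $\xi_0 = \min\{1,\, e^x/(2C_aMx^a)\}$. Given $\xi \leq \xi_0$, stream $M$ has gain at most $x$, and with probability at least $1/2$ so do all the others. Then $[M]$ is blocking, and
\[
\Prob(\Gamma \leq x) \geq \tfrac12\Prob(\xi \leq \xi_0) \geq \frac{\xi_0^a}{2e\,a!} = (e^x/M)^aM^{o(1)}.
\]
This proves the theorem. \hfill $\blacksquare$

\subsection{Proof of Theorem~\ref{th:threshold}}

By passing to subsequences, we may assume that $\ln a/L$ converges to some $\alpha \in [0,\infty]$, and that either $a = 1$ for all $M$ or $a \geq 2$ for all $M$. Below, $\delta > 0$ is a small constant that is sent to zero at the end. By concavity and~\eqref{eq:xa}, changing $t$ by $\delta L$ changes $x_a(t)$ by at most $2\sqrt{\delta}\,r$.

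We first record that, w.h.p., for all $S$ and all $i \in S$,
\begin{equation} \label{eq:uniform}
\|\bh_i\|^2 - 8(|S|-1)L \;\leq\; \gamma_i(S) \;\leq\; \gamma_i([M]) + 8(M-|S|)L.
\end{equation}
Indeed, by~\eqref{eq:gamma}, each nontrivial inequality asserts that a $\Gam(j)$ variable is at most $8jL$, for some $j \geq 1$. This fails with probability at most $2^jM^{-4j}$. For each $j$ there are at most $2M^{j+1}$ such assertions, so the total failure probability tends to zero.

\emph{Upper bound.} Let $A$ be the set of streams with $\gamma_i([M]) > x_a(\ell+\delta L)$. Chernoff's bound gives $\E|A| \leq \min\{M,\sqrt{a}\}M^{-\delta}$. Hence, w.h.p., $|A| \leq \min\{M,\sqrt{a}\}M^{-\delta/2} < M$. Taking $S = [M] \setminus A$ in~\eqref{eq:minmax} and~\eqref{eq:uniform},
\[
\Gamma \leq x_a(\ell+\delta L) + 8\sqrt{a}\,LM^{-\delta/2} \leq x_a(\ell) + 2\sqrt{\delta}\,r + o(r).
\]
If $\alpha < 2$, then $N - \sqrt{2NL} - a \sim M$ and $r = o(M)$, so the minimum in~\eqref{eq:main} is $x_a(\ell)$ for large $M$. If $\alpha \geq 2$, then $r \sim \sqrt{NL}$. Cram\'er's moderate deviation theorem, applied to the independent $\Gam(N)$ variables $\|\bh_i\|^2$, gives
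\begin{equation} \label{eq:norms}
\min_i \|\bh_i\|^2 = N - \sqrt{2NL} + o_{\Prob}(r).
\end{equation}
Taking singletons in~\eqref{eq:minmax} completes the upper bound in~\eqref{eq:main}.

\emph{Lower bound for $\alpha \geq 2$.} Here $\ell = o(L)$, so $x_a(\ell) = a + o(r)$. A $\Gam(a)$ variable lies below $a - \sqrt{2\delta aL}$ with probability at most $M^{-\delta}$. Thus, w.h.p., at most $M^{1-\delta/2}$ of the gains $\gamma_i([M])$ lie below this level. Every set $S$ with $|S| > M^{1-\delta/2}$ then contains a stream with $\gamma_i(S) \geq a - \sqrt{2\delta}\,r$.

For the remaining sets, $8|S|L = o(r)$, since $r \geq M^{1-o(1)}$. By~\eqref{eq:uniform} and~\eqref{eq:norms}, all their gains are at least $N - \sqrt{2NL} - o_{\Prob}(r)$. The bound follows from~\eqref{eq:minmax}.

\emph{Lower bound for $\alpha < 2$.} If $a = 1$, then $x_a(\ell) \sim L \sim r$, and the bound follows from Theorem~\ref{th:outage}. So let $b \geq 1$, and work in the auxiliary model. We claim that, for $0 \leq t \leq L$, w.h.p.
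\begin{equation} \label{eq:quenched}
p(x_a(t)) \geq e^{-t-o(L)}.
\end{equation}
To see this, put $w = x_a(t)$ and $q = \min\{b,\sqrt{L}\} \geq 1$. By~\eqref{eq:K1} and Markov's inequality, w.h.p.
\[
K(w) \leq I_{b-q}(w) + 1 + q^{-1}\ln(w+1) + \ln L.
\]
Since $w/a = O(L)$,
\[
I_{b-q}(w) - I_a(w) = \int_{b-q}^{a}\ln(w/z)\,dz \leq (q+1)\bigl(1+\ln(w/a)\bigr) = o(L).
\]
Also $q^{-1}\ln(w+1) = o(L)$, because $w \leq M^2$ when $q = \sqrt{L}$, and $w = O(L)$ when $q = b$. Hence $K(w) \leq t + o(L)$, and Lemma~\ref{lem:tilt} proves~\eqref{eq:quenched}.

Now $\ell \sim (1-\alpha/2)L$. Let $\delta < (1-\alpha/2)/4$, and set
\[
x' = x_a(\ell-2\delta L), \qquad x = x' - \sqrt{a}.
\]
By~\eqref{eq:xa}, $x \geq a$ for large $M$. By~\eqref{eq:quenched}, w.h.p.\ $p(x') \geq e^{-\ell+\delta L} = \sqrt{a}\,M^{\delta-1}$.

If $\alpha = 0$, then $x' = M^{o(1)}$. The second condition in~\eqref{eq:env1} holds w.h.p., by Lemma~\ref{lem:moments}(i) with $q = 1$ and Markov's inequality. So Lemma~\ref{lem:small} applies.

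If $0 < \alpha < 2$, then $x' \leq a+2\sqrt{aL}$ for large $M$. Since $n \geq b$, \eqref{eq:wishart} gives
\[
\E\tr\bD = a^{-1} + O(a^{-2}), \qquad \operatorname{Var}(\tr\bD) = O(a^{-4}), \qquad \E\tr\bD^2 = O(a^{-3}).
\]
Lemma~\ref{lem:moments}(i) with $q = 1$ gives $\E\Delta(64a^2) \leq e^{16a}$. By the inequalities of Chebyshev and Markov, all conditions in~\eqref{eq:env2} hold w.h.p. So Lemma~\ref{lem:large} applies.

In both cases, w.h.p.\ $\Gamma > x \geq x_a(\ell) - 4\sqrt{\delta}\,r - o(r)$. This proves~\eqref{eq:main}.

\emph{The first step.} Let $\alpha < 2$. Chernoff's bound and a union bound give $\Gamma_1 \leq x_a(L+\delta L)$ w.h.p. If $a = 1$, the matching lower bound follows from $\Gamma_1 \geq \Gamma$. Otherwise, \eqref{eq:quenched} gives $p(w) \geq M^{\delta-1}$ w.h.p.\ for $w = x_a(L-2\delta L)$. In the auxiliary model the initial gains are independent given $\bD$, so
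\[
\Prob(\Gamma_1 < w) = \E\bigl(1-p(w)\bigr)^M \to 0.
\]
Hence $\Gamma_1 = x_a(L) + o_{\Prob}(r)$, and the proof is complete. \hfill $\blacksquare$

\section{Conclusions}

We have determined, to leading order, what optimal ordering gains in a large ZF V-BLAST system with any number $N \geq M$ of receive antennas. In nearly square systems the outage probability does vanish as the array grows, as predicted in~\cite{LG08}, but only at thresholds up to about $\ln M$. In proportionally tall systems the receiver retains a fraction $1/\sqrt{2}$ of the improvement seen at its first step. The MMSE receiver is not covered by this analysis.

\end{document}
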